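# Improved Bounds on CPT and Lorentz Violation from Kaon Phases and Branching Ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Published neutral-kaon data are analyzed in the framework of the standard-model extension. Combining the phases measured with slow isotropic kaons and with fast collimated ones gives $\Delta a_T=(0.7\pm1.0)\times10^{-19}$ GeV and $\Delta a_Z=(-1.2\pm1.7)\times10^{-19}$ GeV, with all four components of $\Delta a_\mu$ left free. The uncertainties are about 80 and 10 times smaller than those of the best existing measurements. If $\Delta a_\mu$ is timelike or lightlike, every component lies below $7.5\times10^{-21}$ GeV. The $K_L\to2\pi$ branching ratio is shown to bound the mean square of the CPT violation. This constrains the previously unmeasured second and third sidereal harmonics at mass dimension five, and it limits all 16 coefficients of that dimension simultaneously.

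---

The interference of neutral kaons offers one of the sharpest tests of CPT symmetry. In the minimal standard-model extension [1], indirect CPT violation for kaons is set by a constant four-vector $\Delta a_\mu$, and its size depends on the meson velocity [2]. Kostelecký [3] bounded $|\Delta a_T+0.6\Delta a_Z|$ and $(\Delta a_X^2+\Delta a_Y^2)^{1/2}$ at about $10^{-20}$ GeV, and he pointed out that a single fast beam is unlikely to separate $\Delta a_T$ from $\Delta a_Z$.

These results have since been sharpened. The KTeV sidereal analysis gives $|\Delta a_X|,|\Delta a_Y|<9.2\times10^{-22}$ GeV at 90% confidence [4]. The tabulated limit on the constant combination is $5\times10^{-21}$ GeV [5,6]. The best separate values listed for the other two components [6] are those of KLOE [7],

$$
\Delta a_T=(-6.0\pm7.7\pm3.1)\times10^{-18}\ {\rm GeV},\qquad
\Delta a_Z=(3.1\pm1.7\pm0.5)\times10^{-18}\ {\rm GeV}.
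\tag{1}
$$

One direction in coefficient space is therefore over a thousand times less constrained than the other three.

The formalism has also been extended to operators of any odd mass dimension $d$ by Edwards and Kostelecký [8], and it has been related to quark coefficients at $d=5$ by Lehnert and Roberts [9]. These operators generate higher harmonics of the sidereal frequency. No such harmonics have been fitted, so Ref. [8] leaves them unconstrained and Ref. [9] offers projected sensitivities.

The present work addresses both gaps with existing data. The first step uses the CPLEAR phase measurement to isolate $\Delta a_T$. It follows the practice of reinterpreting conventional CPT tests by means of an average boost [2,3,5,10]. The second step uses the $K_L\to2\pi$ rate, whose dependence on CPT violation was identified in Ref. [3] as second order and set aside. The energy dependence of this rate was proposed long ago as a probe of a cosmological vector field [11], and energy dependence of the kaon parameters was examined in Ref. [12]. What is added here is the use of positivity to constrain arbitrary dependence on direction and time.

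Consider first the theory. Let $M$ be the $K^0$–$\overline{K^0}$ mass matrix, and let $\beta^\mu=\gamma(1,\vec\beta)$ be the kaon four-velocity. At leading order the decay matrix and decay amplitudes are unmodified, and CPT violation enters through one real function [2,3],

$$
h\equiv\tfrac12(M_{11}-M_{22})=\beta^\mu\Delta a_\mu
=\gamma\,(\Delta a_T+\beta^J\Delta a_J).
\tag{2}
$$

Here $J=X,Y,Z$ refers to the usual nonrotating frame, with $Z$ along the Earth's axis. The normalization is that of Eq. (5) of Ref. [3], which KTeV and KLOE both use. The components are covariant. The tables [6] display the constant combination with the opposite relative sign, and only magnitudes are compared below.

For general odd $d$, Eq. (2) is replaced by [8]

$$
h=\tfrac12 m_K^{\,d-3}\,k^{(d)}_{\mu_1\cdots\mu_{d-2}}\,\beta^{\mu_1}\cdots\beta^{\mu_{d-2}},
\tag{3}
$$

where $k^{(d)}$ is real, symmetric and traceless, and $k^{(3)}_\mu=2\Delta a_\mu$. As is customary, one value of $d$ is treated at a time.

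Define $\Delta m=m_L-m_S$, $\Delta\gamma=\gamma_S-\gamma_L$, $\hat\phi=\tan^{-1}(2\Delta m/\Delta\gamma)$ and $R=\Delta m/\sin\hat\phi$. The complex eigenvalues of the effective hamiltonian then differ by $\lambda_S-\lambda_L=-iRe^{-i\hat\phi}$. The perturbation connects the CP eigenstates $K_1$ and $K_2$ with matrix element $h$. First-order perturbation theory gives

$$
K_L\simeq K_2+(\epsilon_K-\delta_K)K_1,\qquad
\delta_K=\frac{h}{\lambda_S-\lambda_L}=ie^{i\hat\phi}\,\frac hR .
\tag{4}
$$

The CPT-preserving part of the amplitude ratio $\eta_{+-}$ has phase $\hat\phi$ [13]. Corrections to this phase come from $\epsilon'$ and from three-pion channels, and in the standard model they amount to a few hundredths of a degree. Neglecting them and calling the CPT-preserving magnitude $\eta_0$, one has

$$
\eta_{+-}=e^{i\hat\phi}\left(\eta_0-\frac{ih}{R}\right).
\tag{5}
$$

It follows that

$$
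\tan(\phi_{+-}-\hat\phi)=-\frac{h}{R\eta_0},\qquad
|\eta_{+-}|^2=\eta_0^2+\frac{h^2}{R^2}.
\tag{6}
$$

The sign of the phase shift is opposite to the one written in Ref. [3], which affects only the signs of central values. The measured kaon parameters [14] give $R=5.06\times10^{-15}$ GeV and $\eta_0=2.23\times10^{-3}$. A phase shift of one degree thus corresponds to $|h|=1.97\times10^{-19}$ GeV.

Next, consider what a conventional phase measurement determines when $d=3$. The two-pion rate at proper time $\tau$ is proportional to

$$
\left|\rho\,e^{-i\lambda_S\tau}+\eta_{+-}e^{-i\lambda_L\tau}\right|^2,
\tag{7}
$$

where $\rho=\pm1$ for flavor-tagged kaons and $\rho$ is the regeneration amplitude behind a regenerator. The published fits take $\eta_{+-}$ to be constant.

To first order in $h$, the fitted phase is a linear functional of the true phase shift. It can therefore be written as an integral of that shift against a weight $W$ over momentum, decay time and sidereal time. The fit must reproduce a constant shift, so $\int W=1$. Each experiment then has an effective four-velocity $U^\mu=\int W\beta^\mu$, and it supplies one constraint,

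$$
U^\mu\Delta a_\mu=-1.97\times10^{-19}\ {\rm GeV}\times\frac{\phi_{\rm fit}-\hat\phi}{1^\circ}.
\tag{8}
$$

The direction of $U^\mu$ is fixed by geometry in the two experiments used below. Its time component is approximated by the mean boost, as in Refs. [3,4,8,10], and the sensitivity to this choice is examined afterwards. Limits are quoted as the magnitude of the central value plus 1.96 standard deviations, corresponding to at least 95% confidence.

KTeV used a collimated beam of 40–160 GeV kaons making an angle $\chi$ with the Earth's axis, where $c\equiv\cos\chi=0.6$ and $s\equiv\sin\chi=0.8$. The transverse velocity averages away over the long running period, so $U^\mu=U^T(1,0,0,c)$. Following Ref. [4], take $U^T=100$, which lies near the bottom of the accepted range of boosts. With this value, the conversion factor in Eq. (8) turns the sidereal limit of $0.37^\circ$ in Ref. [4] into $9.1\times10^{-22}$ GeV, in agreement with the bound quoted there.

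The final KTeV fit without a CPT constraint gives $\phi_\epsilon-\hat\phi=(0.40\pm0.56)^\circ$, including the uncertainties from $\Delta m$ and the $K_S$ lifetime $\tau_S$ [15]. The shift in Eq. (6) is common to both two-pion modes, so it applies to $\phi_\epsilon$. Hence

$$
S\equiv\Delta a_T+c\,\Delta a_Z=(-0.8\pm1.1)\times10^{-21}\ {\rm GeV},\qquad
|S|<3.0\times10^{-21}\ {\rm GeV}.
\tag{9}
$$

This modest update already controls every coefficient that is not spacelike. For timelike or lightlike $\Delta a_\mu$, each spatial component satisfies $|\Delta a_J|\le|\Delta a_T|$, and so $|S|\ge(1-c)|\Delta a_T|$. Therefore

$$
|\Delta a_\mu|<7.5\times10^{-21}\ {\rm GeV}\quad\text{for all }\mu,\qquad\text{if }\Delta a_\mu\Delta a^\mu\ge0 .
\tag{10}
$$

The identity

$$
S^2-(1-c^2)(\Delta a_T^2-\Delta a_Z^2)=(c\,\Delta a_T+\Delta a_Z)^2
$$

also gives the frame-independent bound $\Delta a_\mu\Delta a^\mu<(3.8\times10^{-21}\ {\rm GeV})^2$. Any large coefficient must be spacelike and close to the line $\Delta a_T=-c\,\Delta a_Z$.

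CPLEAR probes this remaining direction. It produced tagged kaons in the annihilations $p\bar p\to K^0K^-\pi^+$ and $p\bar p\to\overline{K^0}K^+\pi^-$ at rest. The production is isotropic, and the apparatus was a cylindrical spectrometer centered on the target. The ideal arrangement, including its solenoidal field, is invariant under spatial inversion. Consequently $W$ is even in $\vec\beta$ and $U^J=0$, whatever the orientation of the detector or the distribution of running times. The kinematics restrict the boost to $1\le\gamma\le1.8$. The value adopted here is $U^T=1.5$, corresponding to a typical momentum of 0.55 GeV.

The CPLEAR result is [14,16]

$$
\phi_{+-}=43.19^\circ\pm0.53^\circ\pm0.28^\circ+300^\circ\,(\Delta m-0.5301),
\tag{11}
$$

with $\Delta m$ in units of $10^{10}\ {\rm s}^{-1}$. The world average of $\Delta m$ is unsuitable as an input, because it is obtained by assigning the same phase to all experiments. The CPLEAR semileptonic value $\Delta m=0.5295\pm0.0020\pm0.0003$ [17] is used instead. It comes from an asymmetry summed over both initial flavors, in which $\delta_K$ cancels at first order.

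With $\tau_S=0.8956\times10^{-10}$ s [14], this choice gives $\phi_{+-}=43.01^\circ$ and $\hat\phi=43.54^\circ$. The two angles vary with $\Delta m$ at rates of $300^\circ$ and $54^\circ$ per unit. The error in $\Delta m$ therefore contributes $246^\circ\times0.00202=0.50^\circ$ to their difference, while the error in $\tau_S$ is negligible. Adding the errors in quadrature yields

$$
\phi_{+-}-\hat\phi=(-0.53\pm0.78)^\circ .
\tag{12}
$$

Equation (8) converts this into a value for $\Delta a_T$, and $\Delta a_Z=(S-\Delta a_T)/c$ then follows from Eq. (9):

$$
\Delta a_T=(0.7\pm1.0)\times10^{-19}\ {\rm GeV},\qquad
\Delta a_Z=(-1.2\pm1.7)\times10^{-19}\ {\rm GeV}.
\tag{13}
$$

The two errors are almost completely anticorrelated. The corresponding limits are

$$
|\Delta a_T|<2.7\times10^{-19}\ {\rm GeV},\qquad
|\Delta a_Z|<4.5\times10^{-19}\ {\rm GeV}.
\tag{14}
$$

No component has been set to zero in obtaining these results. The uncertainties in Eq. (13) are smaller than those in Eq. (1) by factors of about 80 and 10. One could also infer $\Delta a_T$ from the KLOE value of $\Delta a_Z$ and the earlier limit on $S$, and the present uncertainty is ten times smaller than the one obtained that way.

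The improvement does not depend on the details of the approximations. Suppose that CPLEAR had a residual dipole $\xi=U^Z/U^T$, so that it measured $C=\Delta a_T+\xi\Delta a_Z$. Then

$$
\Delta a_T=\frac{cC-\xi S}{c-\xi},\qquad
\Delta a_Z=\frac{S-C}{c-\xi}.
\tag{15}
$$

Now make four unfavorable choices at once:

- Give CPLEAR the smallest possible boost, $U^T=1$, so that $|C|<4.06\times10^{-19}$ GeV.
- Allow a dipole as large as $|\xi|=0.1$.
- Reduce $c$ to 0.55.
- Relax Eq. (9) to $|S|<10^{-20}$ GeV. Given the transverse limits of Ref. [4], this covers an arbitrary sidereal exposure at KTeV together with an effective boost as low as 50.

Equation (15) still gives $|\Delta a_T|<5.0\times10^{-19}$ GeV and $|\Delta a_Z|<9.3\times10^{-19}$ GeV. These are about 45 and 7 times below the limits implied by Eq. (1).

The analysis so far is linear in $h$, so it is blind to any effect with zero average. The second relation in Eq. (6) has no such limitation. A branching-ratio measurement counts $K_L\to2\pi$ decays relative to modes whose charge-summed rates are insensitive to $\delta_K$. It therefore determines an average of $|\eta_{+-}|^2$ with nonnegative weights,

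$$
|\eta_{+-}|^2_{\rm BR}=\eta_0^2+\frac{\langle h^2\rangle}{R^2}.
\tag{16}
$$

This also holds for the correlated pairs at a $\phi$ factory, since a kaon that has survived many $K_S$ lifetimes is in the eigenstate $K_L$ appropriate to its own momentum.

The KTeV branching ratios give $|\eta_{+-}|_{\rm BR}=(2.228\pm0.010)\times10^{-3}$ [18], and KLOE finds $(2.219\pm0.013)\times10^{-3}$ [19]. Using only $\eta_0^2\ge0$, each experiment requires

$$
\langle h^2\rangle^{1/2}<H=1.14\times10^{-17}\ {\rm GeV}.
\tag{17}
$$

Subtracting the two results eliminates $\eta_0$ and gives

$$
\frac{\langle h^2\rangle_{\rm KTeV}-\langle h^2\rangle_{\rm KLOE}}{R^2}=(4.0\pm7.3)\times10^{-8}.
$$

When a single coefficient is considered, the KLOE term is suppressed relative to the KTeV term by a factor of order $100^{-2(d-2)}$. It can then be dropped, leaving

$$
\langle h^2\rangle^{1/2}_{\rm KTeV}<H'=2.2\times10^{-18}\ {\rm GeV}.
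\tag{18}
$$

As a first application, take $d=5$ and the KTeV beam, for which $\vec\beta=(s\cos\Omega t,\ s\sin\Omega t,\ c)$ to one part in $10^4$. Here $\Omega$ is the sidereal frequency. Expanding Eq. (3), and omitting the label $d$ on the coefficients, gives [8]

$$
h=\tfrac12m_K^2\gamma^3\Big[A_0+\sum_{l=1}^3\big(A_l\cos l\Omega t+B_l\sin l\Omega t\big)\Big].
\tag{19}
$$

The amplitudes of the higher harmonics are

$$
\begin{aligned}
A_2&=\tfrac32s^2\,[k_{TXX}-k_{TYY}+c\,(k_{XXZ}-k_{YYZ})], &
B_2&=3s^2\,(k_{TXY}+c\,k_{XYZ}),\\
A_3&=\tfrac14s^3\,(k_{XXX}-3k_{XYY}), &
B_3&=\tfrac14s^3\,(3k_{XXY}-k_{YYY}).
\end{aligned}
\tag{20}
$$

For uniform exposure in sidereal time, Parseval's identity implies

$$
\langle h^2\rangle=\tfrac14m_K^4\langle\gamma^6\rangle\Big[A_0^2+\tfrac12\sum_{l=1}^3(A_l^2+B_l^2)\Big].
\tag{21}
$$

Every term is nonnegative, so the harmonics cannot cancel one another. Convexity gives $\langle\gamma^6\rangle\ge100^6$ for a mean boost of at least 100. Each $|A_l|$ and $|B_l|$ is thus below

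$$
\frac{2\sqrt2\,H}{10^6\,m_K^2}=1.30\times10^{-22}\ {\rm GeV}^{-1}.
$$

Dividing by the geometrical factors in Eq. (20) yields the following limits, in ${\rm GeV}^{-1}$.

| Magnitude of | All 16 coefficients free, Eq. (17) | One coefficient at a time, Eq. (18) |
|---|---|---|
| $k_{TXX}-k_{TYY}+0.6\,(k_{XXZ}-k_{YYZ})$ | $1.4\times10^{-22}$ | $2.6\times10^{-23}$ |
| $k_{TXY}+0.6\,k_{XYZ}$ | $6.8\times10^{-23}$ | $1.3\times10^{-23}$ |
| $k_{XXX}-3k_{XYY}$ | $1.0\times10^{-21}$ | $2.0\times10^{-22}$ |
| $3k_{XXY}-k_{YYY}$ | $1.0\times10^{-21}$ | $2.0\times10^{-22}$ |

If the exposure is nonuniform but nowhere less than a fraction $\kappa$ of its mean, the same argument applies with the limits multiplied by $\kappa^{-1/2}$. These appear to be the first bounds on the second and third harmonics. They are weaker than the best sensitivities projected in Ref. [9], but they require no new fit to data.

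To treat all coefficients and all dimensions, it is convenient to use spherical harmonics, as in other sectors of the theory [20]. Set $n=d-2$, and let $\mathcal Y_{jm}$ be real spherical harmonics with unit mean square on the sphere. Tracelessness of $k^{(d)}$ means that the polynomial in Eq. (3) obeys the wave equation in the variables $\beta^\mu$. Its expansion in hyperspherical harmonics is therefore

$$
h=\tfrac12m_K^{\,d-3}\sum_{j=0}^{n}\sum_{m=-j}^{j}k^{(d)}_{jm}\,f_{nj}(\gamma)\,\mathcal Y_{jm}(\hat\beta),\qquad
f_{nj}=(\beta\gamma)^j\,\widehat C^{(j+1)}_{n-j}(\gamma).
\tag{22}
$$

Here $\widehat C$ is the Gegenbauer polynomial normalized to unit leading coefficient. The $(n+1)^2$ quantities $k^{(d)}_{jm}$ are equivalent to the independent Cartesian components. For $d=5$, the functions with $j=0,1,2,3$ are

$$
\gamma^3-\tfrac12\gamma,\qquad
\beta\gamma\,(\gamma^2-\tfrac16),\qquad
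(\beta\gamma)^2\gamma,\qquad
(\beta\gamma)^3 .
\tag{23}
$$

At KTeV, $f_{nj}\simeq\gamma^n$. Let $N_{jm}$ be the root-mean-square value of $\mathcal Y_{jm}$ on the circle traced out by the beam. Equation (18) then gives, for any single coefficient,

$$
N_{jm}\,|k^{(d)}_{jm}|<4.4\times10^{-20}\ {\rm GeV}\times(100\,m_K)^{3-d}.
\tag{24}
$$

The right-hand side is $1.8\times10^{-23}\ {\rm GeV}^{-1}$ for $d=5$ and $7.2\times10^{-27}\ {\rm GeV}^{-3}$ for $d=7$. For $m=0,\pm1$, the phase measurements are more sensitive. For $|m|\ge2$, they supply no constraint.

A fast beam constrains only $2n+1$ combinations strongly, so complete coverage requires a wider range of directions. KLOE provides this. Let its distribution of kaon directions in the nonrotating frame be at least $\kappa$ times the isotropic one. For a fixed boost, orthogonality of the harmonics and Eq. (17) give

$$
\sum_{jm}f_{nj}(\gamma)^2\,\big(k^{(d)}_{jm}\big)^2<\frac{4H^2}{\kappa\,m_K^{2(d-3)}}.
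\tag{25}
$$

All zeros of the Gegenbauer polynomials lie in $(-1,1)$, so $f_{nj}>0$ for $\gamma>1$. The left-hand side is therefore positive definite, and no combination of coefficients escapes the bound at any $d$.

The factor $\kappa$ can be evaluated for the production distribution. This is proportional to $\sin^2\theta$, where $\theta$ is measured from the collider axis. Let $\chi'$ and $\Theta$ be the angles that the collider axis and the kaon make with $Z$. Averaging over the Earth's rotation with the addition theorem gives the normalized density

$$
1-P_2(\cos\chi')P_2(\cos\Theta).
$$

A horizontal axis at the latitude of Frascati has $|\cos\chi'|\le0.745$, so this density is at least $2/3$. The detector acceptance modifies this value. It is not reconstructed here, and $\kappa$ is accordingly kept explicit.

For $\phi$ decay at rest, $\beta\gamma=0.222$, and the four functions in Eq. (23) equal $0.563$, $0.196$, $0.0505$ and $0.0110$. The small motion of the $\phi$ spreads $\beta\gamma$ over the interval $0.206$–$0.238$. This changes the four functions by at most about 2%, 8%, 15% and 23%, whose sum in quadrature is 0.29. By the triangle and Cauchy–Schwarz inequalities, the root-mean-square value of $h$ is then at least 0.7 times its value at fixed boost. Including this factor in Eq. (25) gives

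$$
\Big[\sum_m\big(k^{(5)}_{jm}\big)^2\Big]^{1/2}<\kappa^{-1/2}\ {\rm GeV}^{-1}\times
\begin{cases}
2.3\times10^{-16}, & j=0,\\
6.7\times10^{-16}, & j=1,\\
2.6\times10^{-15}, & j=2,\\
1.2\times10^{-14}, & j=3.
\end{cases}
\tag{26}
$$

These limits hold with all 16 coefficients varying together. The $d=5$ values of Ref. [8], by comparison, cover four components and assume that the other twelve vanish.

The results above gain an order of magnitude along the least constrained direction of $\Delta a_\mu$, and they extend kaon bounds to every CPT-odd propagation coefficient in Eq. (3). They do not improve the KTeV limits on $\Delta a_X$ and $\Delta a_Y$. They also rest on published summary values, so event-level analyses could refine the effective boosts and exposures.

Further progress on $\Delta a_T$ and $\Delta a_Z$ calls for a second fast beam with a known and different value of $\cos\chi$. One candidate is LHCb, which has $\cos\chi=-0.38$ [10] and has recently studied the neutral-kaon asymmetry out to three $K_S$ lifetimes [21]. Extracting a bound from those data would require the collaboration's treatment of regeneration and of the charm decay amplitudes, and it is not attempted here.

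## References

[1] D. Colladay and V.A. Kostelecký, Phys. Rev. D **55**, 6760 (1997); Phys. Rev. D **58**, 116002 (1998).

[2] V.A. Kostelecký, Phys. Rev. Lett. **80**, 1818 (1998); Phys. Rev. D **61**, 016002 (2000).

[3] V.A. Kostelecký, *Bounds on CPT and Lorentz violation from experiments with kaons*, hep-ph/9912456.

[4] H. Nguyen, *CPT results from KTeV*, hep-ex/0112046.

[5] V.A. Kostelecký and R. Van Kooten, Phys. Rev. D **82**, 101702 (2010).

[6] V.A. Kostelecký and N. Russell, Rev. Mod. Phys. **83**, 11 (2011), with updates at arXiv:0801.0287.

[7] D. Babusci et al. (KLOE-2), Phys. Lett. B **730**, 89 (2014).

[8] B.R. Edwards and V.A. Kostelecký, Phys. Lett. B **795**, 620 (2019).

[9] R. Lehnert and Á. Roberts, *Quark-level CPT violation in neutral-meson systems*, arXiv:2611.11033.

[10] J. van Tilburg and M. van Veghel, Phys. Lett. B **742**, 236 (2015).

[11] J.S. Bell and J.K. Perring, Phys. Rev. Lett. **13**, 348 (1964); J. Bernstein, N. Cabibbo and T.D. Lee, Phys. Lett. **12**, 146 (1964).

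[12] S.H. Aronson, G.J. Bock, H.-Y. Cheng and E. Fischbach, Phys. Rev. D **28**, 476 (1983).

[13] C.D. Buchanan et al., Phys. Rev. D **45**, 4088 (1992).

[14] S. Navas et al. (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[15] E. Abouzaid et al. (KTeV), Phys. Rev. D **83**, 092001 (2011).

[16] A. Apostolakis et al. (CPLEAR), Phys. Lett. B **458**, 545 (1999).

[17] A. Angelopoulos et al. (CPLEAR), Phys. Lett. B **444**, 38 (1998).

[18] T. Alexopoulos et al. (KTeV), Phys. Rev. D **70**, 092006 (2004).

[19] F. Ambrosino et al. (KLOE), Phys. Lett. B **638**, 140 (2006).

[20] V.A. Kostelecký and M. Mewes, Phys. Rev. D **80**, 015020 (2009).

[21] R. Aaij et al. (LHCb), JHEP **10** (2026) 256, arXiv:2607.20276.
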